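\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\tnu}{\tilde{\nu}}
\newcommand{\tga}{\tilde{\gamma}}

\begin{document}

\title{Subspace arrangements and a sum of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of Griffeth's theorem that the ideal of a
cyclotomic $k$-equals arrangement, enlarged by coordinate subspaces, is
generated by standard Garnir polynomials. The proof covers all parameters at
once and includes the minimality statement. We order monomials by the sum of
the squares of their slightly perturbed exponents, after which only the
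Vandermonde determinant and the rearrangement inequality are needed. The same
ordering gives a direct proof of the companion theorem that admissible
non-symmetric Jack polynomials form a basis of the ideal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
In \cite{Gri}, Griffeth found generators and a vector space basis for the
ideals of a family of subspace arrangements attached to the group
$G(\ell,1,n)$, settling a question of Feigin and Shramov \cite{FeSh}. His
method is to identify the ideal with the socle of the polynomial representation
of a rational Cherednik algebra. Here we obtain the generators by a division
algorithm instead. The algorithm uses a quadratic function of the exponents in
place of a monomial order. We then use the same function to recover the basis.
These two results are Theorems 1.1 and 1.2 of \cite{Gri}; its theorems on
Cohen-Macaulayness and on category $\mathcal{O}$ are not treated here.

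\subsection{The arrangements and their ideals}
Throughout, $\ell \geq 1$, $2 \leq k \leq n$ and $0 \leq m \leq k-1$ are
integers. Let $X \subseteq \CC^n$ consist of the points having $k$ coordinates
with the same $\ell$th power, and let $Y \subseteq \CC^n$ consist of the points
having at least $m+1$ coordinates equal to zero. We write
$I \subseteq \CC[x_1,\dots,x_n]$ for the ideal of $X \cup Y$.

Let $\lambda$ be the Young diagram with $n$ boxes whose rows have length $k-1$,
except that the last may be shorter. Its first $m$ columns form a diagram
$\lambda^0$ and the others form a diagram $\lambda^1$. A \emph{tableau} is a
bijection $T$ from the boxes of $\lambda$ to $\{1,\dots,n\}$. It is
\emph{standard} if its entries increase down each column, along each row of
$\lambda^0$, and along each row of $\lambda^1$. The \emph{Garnir polynomial} of
a tableau $T$ is
$$f_T=\prod_{b \in \lambda^1} x_{T(b)}
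\prod_{(b,b')} \left(x_{T(b)}^\ell-x_{T(b')}^\ell\right),$$
where $(b,b')$ runs over the pairs of boxes in a common column with $b$ above
$b'$.

\begin{theorem}[{\cite[Theorem 1.1]{Gri}}] \label{generation thm}
The polynomials $f_T$ with $T$ standard generate $I$. If $\ell>1$ or $m=k-1$,
they generate it minimally.
\end{theorem}

The proof in \cite{Gri} starts from the submodule structure of the polynomial
representation in type $A$ \cite{Dun,EtSt,BGS}. It determines the socle in
cyclotomic type with intertwining operators, identifies its lowest weight space
as a representation of $G(\ell,1,n)$, and finally deduces the case $\ell=1$
from the case $\ell=2$. For $\ell>1$ and $0<m<k-1$ we know of no other proof.

Elementary proofs exist in special cases. The ideal of $X$ alone was found by
Li and Li \cite{LiLi} for $\ell=1$, and by Sidman \cite{Sid} for general $\ell$
(see also \cite[Section 2]{FeSh}). For $\ell=1$ the shortest route we know is
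that of Murai, Ohsugi and Yanagawa \cite{MOY}, who reprove a theorem of Haiman
and Woo on Specht ideals. Ren and Yanagawa \cite{ReYa} extend it to tableaux
with a repeated entry, which gives $\ell=1$ and arbitrary $m$ on setting the
repeated variable to zero. These two proofs use induction on $n$ over a larger
family of ideals, indexed by filters in the dominance order. To reach minimal
generators they then need a polynomial identity comparing different shapes, as
well as the Garnir straightening relations. Our proof needs none of these three
steps. It involves only the ideal $I$ and the shape $\lambda$, and the division
algorithm itself produces the standard tableaux.

The closest antecedent of our method is the argument by which Feigin, Jimbo,
Miwa and Mukhin \cite[Section 3.4]{FJMM} bound from above the dimension of a
space of symmetric polynomials with such vanishing conditions: among the terms
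that must cancel, the most balanced one is determined by the others. This idea
comes from the study of principal subspaces (see \cite{FeSt}), and Kasatani
\cite[Section 5]{Kas} proves a non-symmetric version of the bound.
Lemma \ref{upper lemma} below is a form of it. In \cite{FJMM} and \cite{Kas}
the matching lower bound is supplied by Macdonald polynomials. Our observation
is that monomial multiples of the $f_T$ already supply it, and that with the
quadratic ordering each bound is a one-line inequality.

\subsection{Non-symmetric Jack polynomials}
For a composition $\mu \in \ZZ_{\geq 0}^n$, let $\mu^-$ be its weakly
increasing rearrangement, and let $w_\mu \in S_n$ be the longest permutation
such that $\mu^-_{w_\mu(i)}=\mu_i$ for all $i$. Call $\mu$
\emph{$(\ell,k)$-admissible} if for each $k \leq i \leq n$ the difference
$\mu^-_i-\mu^-_{i-k+1}$ is at least $\ell$, and
$w_\mu^{-1}(i)<w_\mu^{-1}(i-k+1)$ whenever it equals $\ell$. Let $f_\mu$ be the
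non-symmetric Jack polynomial of type $G(\ell,1,n)$, whose definition we recall
in Section \ref{jack}. Its coefficients are rational functions of a parameter
$c_0$.

\begin{theorem}[{\cite[Theorem 1.2]{Gri}}] \label{basis thm}
The polynomials $f_\mu$, for $\mu$ an $(\ell,k)$-admissible composition with
$\mu^-_{m+1} \geq 1$, have no pole at $c_0=1/k$. Their values there form a
basis of $I$.
\end{theorem}

In \cite{Gri} this theorem is a step towards Theorem \ref{generation thm},
whereas here it is a supplement. The only result we quote in proving it is the
commutativity of the operators that define $f_\mu$.

\subsection{Structure of the paper}
Section \ref{garnir} is the complete proof of Theorem \ref{generation thm}.
In Section \ref{jack} we prove Theorem \ref{basis thm}.

\section{Leading terms and Garnir polynomials} \label{garnir}

\subsection{Energy}
Fix distinct real numbers $\epsilon_1,\dots,\epsilon_n$ in $[0,1)$. For
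$\mu \in \ZZ_{\geq 0}^n$ put $\tmu=\mu+\epsilon \in \RR^n$, and define the
\emph{energy} of the monomial $x^\mu$ to be
$$Q(\mu)=\|\tmu\|^2=\sum_{i=1}^n (\mu_i+\epsilon_i)^2.$$
In an expression $x^\mu+\text{lower terms}$, the lower terms are a linear
combination of monomials of energy strictly less than $Q(\mu)$.

No two entries of $\tmu$ differ by an integer. List them as
$\tmu^-_1<\cdots<\tmu^-_n$. We call $\mu$ \emph{spaced} if
\begin{equation} \label{spaced}
\tmu^-_{m+1} \geq 1 \quad \text{and} \quad
\tmu^-_i-\tmu^-_{i-k+1}>\ell \quad \text{for $k \leq i \leq n$.}
\end{equation}
Equivalently, at most $m$ entries of $\mu$ are zero, and no open interval of
length $\ell$ contains $k$ entries of $\tmu$.

\subsection{Leading terms of elements of $I$}

\begin{lemma} \label{upper lemma}
If $x^\mu$ has maximal energy among the monomials occurring in a non-zero
$f \in I$, then $\mu$ is spaced.
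\end{lemma}
\begin{proof}
If $m+1$ entries of $\mu$ were zero, then $x^\mu$ would survive on setting the
corresponding variables to zero, and $f$ would not vanish on $Y$.

Suppose that $|\tmu_i-a|<\ell/2$ for some $a \in \RR$ and all $i$ in a
$k$-element set $S$. Let $u$ be a new variable. Since $f$ vanishes on $X$, the
substitution $x_i=\xi_i u$ for $i \in S$ sends $f$ to zero whenever the $\xi_i$
are $\ell$th roots of unity. Multiply this identity by
$\prod_{i \in S} \xi_i^{-\mu_i}$ and average over the $\xi_i$. We find that the
coefficients in $f$ of the monomials
\begin{equation} \label{class}
x^{\mu+\ell t}, \quad \text{where $t \in \ZZ^n$ is supported on $S$ and
$\textstyle\sum t_i=0$,}
\end{equation}
add up to zero. So one of these monomials with $t \neq 0$ occurs in $f$. But
using $\sum t_i=0$,
$$Q(\mu+\ell t)-Q(\mu)
=\sum_{i \in S} \left(\ell^2 t_i^2+2 \ell t_i (\tmu_i-a)\right)
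>\ell^2 \sum_{i \in S} \left(t_i^2-|t_i|\right) \geq 0,$$
contrary to the choice of $\mu$.
\end{proof}

\subsection{Leading terms of multiples of Garnir polynomials}
Let $T$ be any tableau. Among any $k$ of its entries, two share a column. Among
any $m+1$ of them, either one lies in $\lambda^1$ or two share a column of
$\lambda^0$. Hence $f_T \in I$.

We view a vector $v \in \RR^n$ as a filling of $\lambda$ by writing $v_i$ in
the box where $T$ has the entry $i$. Let $\delta_T \in \ZZ_{\geq 0}^n$ be the
vector that reads $0,\ell,2\ell,\dots$ down each column of $\lambda^0$ and
$1,\ell+1,2\ell+1,\dots$ down each column of $\lambda^1$. Expanding one
Vandermonde determinant for each column gives
$$f_T=\pm \sum_w \mathrm{sgn}(w) \, x^{w \delta_T},$$
where $w$ runs over the permutations preserving each column of $T$. For
$\gamma \in \ZZ_{\geq 0}^n$ we have
$$Q(\gamma+w \delta_T)=\|\tga\|^2+\|\delta_T\|^2+2 \la \tga,w \delta_T \ra.$$
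If $\tga$ increases strictly down each column, as $\delta_T$ does, then by the
rearrangement inequality this is maximal only for $w=1$. In that case
\begin{equation} \label{leading}
\pm x^\gamma f_T=x^{\gamma+\delta_T}+\text{lower terms}.
\end{equation}

Given $\mu$, let $T(\mu)$ be the tableau obtained by listing the indices
$1,\dots,n$ in order of increasing $\tmu_i$, and writing this list into
$\lambda$ row by row, from left to right and from top to bottom.

\begin{lemma} \label{lower lemma}
Let $\mu$ be spaced, and put $T=T(\mu)$ and $\gamma=\mu-\delta_T$. Then
$\gamma \in \ZZ_{\geq 0}^n$ and $\tga$ increases strictly down each column.
Thus for the appropriate sign, $p_\mu=\pm x^\gamma f_T$ is an element of $I$ of
the form $x^\mu+\text{lower terms}$.
\end{lemma}
\begin{proof}
One step down a column is $k-1$ steps along the list. By \eqref{spaced} it
increases $\tmu$ by more than $\ell$, while it increases $\delta_T$ by exactly
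$\ell$. So $\gamma+\epsilon=\tmu-\delta_T$ increases strictly down each column.
It is non-negative on the top row because $\tmu^-_{m+1} \geq 1$, and hence it
is non-negative everywhere. Taking integer parts gives $\gamma_i \geq 0$ for
all $i$, and \eqref{leading} applies.
\end{proof}

\subsection{The division algorithm}

\begin{theorem} \label{division thm}
The polynomials $p_\mu$ with $\mu$ spaced form a basis of $I$. So does any
other family of elements $g_\mu=x^\mu+\text{lower terms}$ of $I$ indexed by the
spaced compositions.
\end{theorem}
\begin{proof}
Only finitely many monomials have energy below a given bound, so we may arrange
all monomials in a sequence of weakly increasing energy. The $g_\mu$ have
distinct last monomials, so they are linearly independent. If $x^\mu$ is the
last monomial of a non-zero $f \in I$, then $\mu$ is spaced by
Lemma \ref{upper lemma}. Subtracting a multiple of $g_\mu$ leaves an element of
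$I$ involving only earlier monomials, and after finitely many such steps we
reach zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generation thm}]
Take $\epsilon_1<\cdots<\epsilon_n$. All the $f_T$ have the same degree $d$.
By Theorem \ref{division thm} they generate $I$, and the degree $d$ part of $I$
is spanned by those $p_\mu$ for which $\gamma=0$. Such a $p_\mu$ is $\pm f_T$
with $T=T(\mu)$ and $\mu=\delta_T$. By Lemma \ref{lower lemma},
$\epsilon=\tga$ increases down each column. It also increases along each row of
$\lambda^0$ and of $\lambda^1$, since there $\mu+\epsilon$ increases and $\mu$
is constant. So $T$ is standard, and the first assertion follows.

For any standard $T$, we may take $\gamma=0$ in \eqref{leading} to get
$\pm f_T=x^{\delta_T}+\text{lower terms}$. If $\ell>1$ or $m=k-1$, the $i$th
entry of $\delta_T$ determines which row of which of the two diagrams contains
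$i$, so $\delta_T$ determines the standard tableau $T$. The standard $f_T$ are
then linearly independent. Having the same degree, they generate $I$ minimally.
\end{proof}

\subsection{An example and two remarks}
Take $n=5$, $k=3$, $\ell=2$, $m=1$ and $\epsilon_i=(i-1)/10$. The composition
$\mu=(1,0,4,3,7)$ is spaced, and $T(\mu)$ has rows $(2,1)$, $(4,3)$ and $(5)$.
Here $\delta_T=(1,0,3,2,4)$ and $\gamma=(0,0,1,1,3)$, so that
$$p_\mu=x_3x_4x_5^3 \cdot
x_1x_3(x_3^2-x_1^2)(x_4^2-x_2^2)(x_5^2-x_2^2)(x_5^2-x_4^2).$$

The $p_\mu$ of degree $d$ generate $I$ minimally for all values of the
parameters. This selects a minimal subset of the standard $f_T$ also when
$\ell=1$, a case in which minimal generators can be read off from \cite{ReYa}
as well.

The proof is valid over any non-zero commutative ring, provided $I$ is defined
as the intersection of the ideals $(x_i^\ell-x_j^\ell \mid i,j \in S)$ for
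$|S|=k$ and $(x_i \mid i \in S)$ for $|S|=m+1$. Roots of unity served only to
show that the coefficients of the monomials \eqref{class} add up to zero, and
this is clear for each polynomial $x^\nu(x_i^\ell-x_j^\ell)$ with $i,j \in S$.

\section{The basis of non-symmetric Jack polynomials} \label{jack}

\subsection{}
From now on we take $\epsilon_1>\cdots>\epsilon_n$. Then $\tmu_i$ is the
$w_\mu(i)$th smallest entry of $\tmu$, so that
$\tmu^-_i=\mu^-_i+\epsilon_{w_\mu^{-1}(i)}$. Comparing with \eqref{spaced}, we
see that $\mu$ is spaced exactly when it is $(\ell,k)$-admissible and
$\mu^-_{m+1} \geq 1$. In particular, Theorem \ref{division thm} already gives
the formula of \cite{Gri} for the Hilbert series of $I$. We will pass from
$p_\mu$ to $f_\mu$ by projecting onto an eigenspace.

\subsection{The Dunkl-Opdam operators}
Below, $\xi$ runs over the $\ell$th roots of unity. Let $s_{ij}^\xi$ be the
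automorphism of the polynomial ring that interchanges $x_i$ with $\xi x_j$ and
fixes the other variables. Let $\zeta_i$ be the automorphism that multiplies
$x_i$ by a fixed primitive $\ell$th root of unity and fixes the other
variables. Put
$$y_i=\partial_i-c_0 \sum_{j \neq i} \sum_\xi
\frac{1}{x_i-\xi x_j}(1-s_{ij}^\xi) \quad \text{and} \quad
z_i=y_i x_i+c_0 \sum_{j<i} \sum_\xi s_{ij}^\xi.$$
Dunkl and Opdam \cite{DuOp} proved that
$z_1,\dots,z_n,\zeta_1,\dots,\zeta_n$ commute with one another. They act
triangularly on monomials, and $f_\mu$ is by definition their joint
eigenfunction over $\CC(c_0)$ with leading term $x^\mu$. (The further
parameters $d_j$ of \cite{Gri} change $z_i$ by a polynomial in $\zeta_i$, so
they do not affect $f_\mu$ and we have set them to zero.)

Write $\theta_i=x_i \partial_i$ and
$$B_{ij}=\sum_\xi \frac{x_i}{x_i-\xi x_j}(1-s_{ij}^\xi).$$
For $s=s_{ij}^\xi$ we have the identities of operators
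$$\frac{1}{x_i-\xi x_j}(1-s)x_i=s+\frac{x_i}{x_i-\xi x_j}(1-s)
=1-\frac{x_j}{x_j-\xi^{-1} x_i}(1-s).$$
Using the first for $j<i$ and the second for $j>i$ gives
\begin{equation} \label{z formula}
z_i=\theta_i+1-c_0 \sum_{j<i} B_{ij}-c_0 \sum_{j>i} (\ell-B_{ji}).
\end{equation}

\subsection{Triangularity}
The diagonal entries in the next lemma are well known \cite{DuOp}. We repeat
the calculation to see that the other terms have smaller energy.

\begin{lemma} \label{triangular lemma}
For every composition $\mu$,
$$z_i x^\mu=\bigl(\mu_i+1-\ell c_0 (w_\mu(i)-1)\bigr) x^\mu
+\text{lower terms}.$$
\end{lemma}
\begin{proof}
Let $j<i$. Since $s_{ij}^\xi x^\mu=(\xi x_j/x_i)^{\mu_i-\mu_j} x^\mu$, summing
a geometric series gives
\begin{equation} \label{B formula}
B_{ij} x^\mu=
\begin{cases}
\ell \sum_{0 \leq e<\mu_i-\mu_j} (x_j/x_i)^e x^\mu
 & \text{if $\mu_i>\mu_j$,} \\[3pt]
-\ell \sum_{0<e \leq \mu_j-\mu_i} (x_i/x_j)^e x^\mu
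 & \text{if $\mu_i \leq \mu_j$,}
\end{cases}
\end{equation}
where $e$ runs over multiples of $\ell$. As $\epsilon_i<\epsilon_j$, the first
case occurs exactly when $\tmu_i>\tmu_j$. In either case a term with $e>0$
transfers $e$ from the larger of $\tmu_i,\tmu_j$ to the smaller, and $e$ is
less than their distance $g=|\tmu_i-\tmu_j|$. This lowers the energy by
$2e(g-e)>0$. The coefficient of $x^\mu$ is $\ell$ in the first case and $0$ in
the second. Hence in \eqref{z formula} each index $j \neq i$ contributes
$-\ell c_0$ to the diagonal entry if $\tmu_j<\tmu_i$, and nothing otherwise.
\end{proof}

If $A$ is one of the operators $z_i$ or $\zeta_i$, let $\chi_\mu(A)$ be the
coefficient of $x^\mu$ in $Ax^\mu$. Over $\CC(c_0)$ the functions $\chi_\mu$
are distinct, as one sees by putting $c_0=0$. Since our operators commute and
preserve degree, they are simultaneously diagonalizable with one-dimensional
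joint eigenspaces. Thus $f_\mu$ is the unique eigenfunction with eigenvalues
$\chi_\mu$ in which $x^\mu$ has coefficient $1$, whichever triangular ordering
is used to define it. By Lemma \ref{triangular lemma},
\begin{equation} \label{jack leading}
f_\mu=x^\mu+\text{lower terms}.
\end{equation}

\subsection{The specialization $c_0=1/k$}
The first lemma below is a version of Feigin's calculation \cite{Fei} of
Dunkl-stable ideals.

\begin{lemma} \label{stable lemma}
When $c_0=1/k$, the operators $z_i$ and $\zeta_i$ preserve $I$.
\end{lemma}
\begin{proof}
This is clear for $\zeta_i$. The ideal of $Y$ is spanned by the monomials with
at most $m$ zero exponents. In each term of \eqref{B formula}, the exponents of
$x_i$ and $x_j$ lie weakly between $\mu_i$ and $\mu_j$ and have sum
$\mu_i+\mu_j$. So the number of zero exponents does not increase, and $z_i$
preserves the ideal of $Y$.

Now let $f$ vanish on $X$. Fix a $k$-element set $S$ and a point $v$ with
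non-zero coordinates such that, for $a \neq b$, we have $v_a^\ell=v_b^\ell$ if
and only if $a,b \in S$. As $S$ varies these points are dense in $X$, so it
suffices to show that $(z_i f)(v)=0$. Scaling one coordinate outside $S$, or
all those in $S$ together, keeps $v$ in $X$. Hence
\begin{equation} \label{tangent}
(\theta_j f)(v)=0 \quad \text{for $j \notin S$,} \quad \text{and} \quad
\sum_{j \in S} (\theta_j f)(v)=0.
\end{equation}
Both $f$ and $s_{ab}^\xi f$ vanish on $X$, so the summand of $B_{ab}f$ indexed
by $\xi$ vanishes at $v$ unless $v_a=\xi v_b$. This requires $a,b \in S$, and
then holds for exactly one $\xi$. For that $\xi$, l'H\^opital's rule shows that
the value of the summand at $v$ is
$$\bigl(\theta_a(f-s_{ab}^\xi f)\bigr)(v)=(\theta_a f-\theta_b f)(v).$$
Therefore \eqref{z formula} gives $(z_i f)(v)=(\theta_i f)(v)$ if
$i \notin S$, while if $i \in S$ it gives
$$(z_i f)(v)=(\theta_i f)(v)-\frac{1}{k} \sum_{j \in S}
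(\theta_i f-\theta_j f)(v)=\frac{1}{k} \sum_{j \in S} (\theta_j f)(v).$$
Both are zero by \eqref{tangent}.
\end{proof}

\begin{lemma} \label{separation lemma}
Let $\mu$ be spaced and let $\nu$ be any composition. If $\chi_\nu=\chi_\mu$ at
$c_0=1/k$, then $\nu=\mu$.
\end{lemma}
\begin{proof}
The values on the $\zeta_i$ give $\nu=\mu+\ell t$ with $t \in \ZZ^n$, and the
values on the $z_i$ then give $w_\nu(i)=w_\mu(i)+kt_i$. Suppose that
$w_\nu(i)=w_\nu(j)+1$ and that $e=t_i-t_j$ is positive. Then
$$w_\mu(j)-w_\mu(i)=ke-1 \geq (k-1)e,$$
so $e$ applications of \eqref{spaced} give $\tmu_j-\tmu_i>\ell e$. This says
that $\tnu_j>\tnu_i$, contradicting $w_\nu(j)<w_\nu(i)$. Hence the $t_i$ weakly
decrease when listed in order of increasing $w_\nu(i)$. The first of them
satisfies $kt_i=1-w_\mu(i) \leq 0$, and the last satisfies
$kt_i=n-w_\mu(i) \geq 0$. So $t=0$.
\end{proof}

We finish with the usual projection onto an eigenspace, which is used to
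exclude poles in the same way in \cite[Section 4]{Kas}.

\begin{proof}[Proof of Theorem \ref{basis thm}]
Let $\mu$ be spaced. For each composition $\nu \neq \mu$ of the same degree,
Lemma \ref{separation lemma} provides an operator $A_\nu$ among the $z_i$ and
$\zeta_i$ with $\chi_\mu(A_\nu) \neq \chi_\nu(A_\nu)$ at $c_0=1/k$. Over
$\CC(c_0)$, the operator
$$P=\prod_\nu \frac{A_\nu-\chi_\nu(A_\nu)}{\chi_\mu(A_\nu)-\chi_\nu(A_\nu)}$$
fixes $f_\mu$ and kills each of these $f_\nu$. By Lemma \ref{lower lemma} and
\eqref{jack leading}, $p_\mu-f_\mu$ is a linear combination of these $f_\nu$.
Hence
$$f_\mu=P(p_\mu).$$
The right-hand side has no pole at $c_0=1/k$, and its value there lies in $I$
by Lemma \ref{stable lemma}. By \eqref{jack leading} this value has the form
$x^\mu+\text{lower terms}$, so Theorem \ref{division thm} completes the proof.
\end{proof}

\end{document}
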